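\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\rF}{\mathrm F}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\rR}{\mathrm R}
\newcommand{\rS}{\mathrm S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\par\noindent{\LARGE\bf
Generalized symmetries of the Kolmogorov equation:\\ a short proof
\par}

\vspace{5mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained proof of the theorem of D.R.~Popovych, Koval and R.O.~Popovych
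that describes all generalized symmetries of the equation $u_t+xu_y=u_{xx}$.
Differentiating the invariance condition twice shows
that every symmetry is affine in the jet variables.
A single commutator identity shows that four Lie-symmetry operators
act locally nilpotently on the linear symmetries,
and Taylor expansion then expresses each linear symmetry as a polynomial in these operators.
The proof needs no integration of determining equations, no dimension count
and no appeal to the Shapovalov--Shirokov theorem.
It also applies to the analogous equation with $d$ space variables,
whose linear generalized symmetries form the Lie algebra of the $d$th Weyl algebra,
as conjectured by the same authors.
}\par\vspace{3mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A linear differential equation with many Lie symmetries has many generalized symmetries,
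because its Lie-symmetry operators can be composed~\cite[Proposition~5.22]{olve1993A}.
It is much harder to prove that nothing else occurs.
One has to find all linear symmetries of every order, and one has to exclude nonlinear ones.
The second task is usually handled by the Shapovalov--Shirokov theorem~\cite[Theorem~4.1]{shap1992a},
which requires knowing that the linear symmetries of each bounded order form a finite-dimensional space.
The heat equation~\cite{kova2023b} and the Klein--Gordon equation~\cite{opan2020e}
in one space dimension were treated in this way.

This paper concerns the Kolmogorov equation~\cite{kolm1934a}
\begin{gather}\label{eq:FP}
u_t+xu_y=u_{xx},
\end{gather}
also known as the remarkable Fokker--Planck equation.
Its point symmetries and Lie reductions were studied in~\cite{kova2023a},
and the problem of finding all its generalized symmetries was left open in~\cite{kova2023a,kova2024c}.
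D.R.~Popovych, Koval and R.O.~Popovych solved it in~\cite[Section~4]{popo2024b}.
They proved that, apart from the symmetries of linear superposition,
all generalized symmetries of~\eqref{eq:FP} are given by polynomials
in four Lie-symmetry operators $\rP^0,\dots,\rP^3$, see Theorem~\ref{thm:Main} below.

Their proof, which is the only one known to us, has several stages.
First, the solutions of~\eqref{eq:FP} that are polynomial in~$x$ are classified.
Two double inductions, running in opposite directions through the determining equations,
then express the coefficients of a linear symmetry in terms of these solutions,
and the result is compared with the monomials in $\rP^0,\dots,\rP^3$.
The dimensions of the spaces of linear symmetries of bounded order are computed
using a Casimir operator and Hilbert's Nullstellensatz.
Finally, since these dimensions are finite, the Shapovalov--Shirokov theorem excludes nonlinear symmetries.

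We replace all these stages by two observations.
The first is that a differential operator of order~$n$ is annihilated by $n+1$ commutations with~$y$,
while $y$ is a combination of $\rP^3$, $\rP^2$, $\rP^1$, $\rP^0$
with coefficients proportional to $1$, $t$, $t^2$, $t^3$.
For a symmetry operator, the resulting identity can be split with respect to~$t$.
Hence all sufficiently long commutators of this operator with $\rP^0,\dots,\rP^3$ vanish,
which forces it to be a polynomial in them.
The second observation is that the twice differentiated invariance condition
expresses each second derivative of a characteristic with respect to the jet variables
via second derivatives with respect to jet variables of higher total order.
Therefore, all these derivatives vanish.

The statement of Theorem~\ref{thm:Main}, the operators~$\rP^j$ and most of the notation
are taken from~\cite{kova2023a,popo2024b}, but no result of these papers is assumed.
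The use of inner derivations as partial derivatives in a Taylor expansion
is a standard device in the theory of Weyl algebras, see, e.g., \cite[Section~2]{bavu2007a}.
The first observation is akin to the classical fact that, in characteristic zero,
the radical of a differential ideal is differential~\cite[Chapter~I]{kapl1957A}.
The second is a coordinate version of an argument familiar from the symbolic method~\cite{sand1998a},
where it corresponds to the nonvanishing of the polynomial $(\xi_1+\xi_2)^2-\xi_1^2-\xi_2^2$.

In Section~\ref{sec:Operators}, we find all symmetry operators of~\eqref{eq:FP}.
Nonlinear symmetries are excluded in Section~\ref{sec:GenSyms}, which completes the proof.
Section~\ref{sec:Multi} carries the argument over to any number of space variables,
and Section~\ref{sec:Conclusion} comments on its scope.

\section{Lie-symmetry operators}\label{sec:Operators}

Let $(t,x,y)$ run through a connected open set $\Omega\subseteq\mathbb R^3$.
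For $k,l\in\mathbb N_0:=\mathbb N\cup\{0\}$,
let $u_{kl}$ be the jet variable for $\p_x^k\p_y^lu$, and let $\p_{kl}:=\p/\p u_{kl}$.
Each $u_{kl}$ ranges over~$\mathbb R$ or, in the local setting, over an open interval.
A \emph{differential function} is a smooth function of $(t,x,y)$ and finitely many~$u_{kl}$.
The total derivatives restricted to the equation~\eqref{eq:FP} are the pairwise commuting operators
\begin{gather}\label{eq:TotalDers}
\begin{split}
&\rD_t=\p_t+\sum_{k,l}(u_{k+2,l}-xu_{k,l+1}-ku_{k-1,l+1})\p_{kl},\\
&\rD_x=\p_x+\sum_{k,l}u_{k+1,l}\p_{kl},\qquad
\rD_y=\p_y+\sum_{k,l}u_{k,l+1}\p_{kl}.
\end{split}
\end{gather}
As usual~\cite[Section~5.1]{olve1993A},
the algebra of canonical representatives of generalized symmetries of~\eqref{eq:FP} is
\[
\Sigma:=\{\eta\p_u\mid\rF\eta=0\},\qquad \rF:=\rD_t+x\rD_y-\rD_x^2,
\]
where $\eta$ stands for a differential function.

Denote by~$\mathcal A$ the associative algebra of finite sums
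$\rQ=\sum q^{kl}\rD_x^k\rD_y^l$ with $q^{kl}\in C^\infty(\Omega)$.
Such an operator is determined by the differential function $\rQ u=\sum q^{kl}u_{kl}$.
The element~$t$ is central in~$\mathcal A$.
Commutation with $\rD_t$, $\rD_x$ or~$\rD_y$ differentiates the coefficients of~$\rQ$, whereas
\begin{gather}\label{eq:Lowering}
[\rQ,x]=\sum kq^{kl}\rD_x^{k-1}\rD_y^l,\qquad
[\rQ,y]=\sum lq^{kl}\rD_x^k\rD_y^{l-1}.
\end{gather}
In particular, $\ad\rF:=[\rF,\cdot\,]$ is a derivation of~$\mathcal A$.
Its kernel
\[
\Upsilon:=\{\rQ\in\mathcal A\mid[\rF,\rQ]=0\}
\]
is a subalgebra of~$\mathcal A$, whose elements we call \emph{symmetry operators}.
The relations
\[
[\rF,t]=1,\quad [\rF,y]=x,\quad [\rF,x]=-2\rD_x,\quad [\rF,\rD_x]=-\rD_y,\quad [\rF,\rD_y]=0
\]
show that $\Upsilon$ contains the Lie-symmetry operators
\begin{gather}\label{eq:P}
\begin{split}
&\rP^0:=\rD_y,\qquad \rP^1:=\rD_x+t\rD_y,\qquad \rP^2:=x+2t\rD_x+t^2\rD_y,\\
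&\rP^3:=-3y+3tx+3t^2\rD_x+t^3\rD_y.
\end{split}
\end{gather}
We have $[\rP^3,\rP^0]=3$ and $[\rP^1,\rP^2]=1$, and the other pairs commute.
Consider the derivations
\[
\delta_0:=\tfrac13\ad\rP^3,\qquad
\delta_1:=-\ad\rP^2,\qquad
\delta_2:=\ad\rP^1,\qquad
\delta_3:=-\tfrac13\ad\rP^0
\]
of~$\mathcal A$.
They preserve~$\Upsilon$ and commute with multiplication by~$t$.
They also commute with each other, since all $[\rP^i,\rP^j]$ are constants.
They are normalized so that $\delta_j\rP^j=1$ and $\delta_i\rP^j=0$ for $i\ne j$.
By the Leibniz rule, they therefore act as the usual partial derivatives on the ordered monomials
\[
\mathbf P^\alpha:=(\rP^3)^{\alpha_3}(\rP^2)^{\alpha_2}(\rP^1)^{\alpha_1}(\rP^0)^{\alpha_0},
\qquad \alpha=(\alpha_0,\dots,\alpha_3)\in\mathbb N_0^4.
\]
We write $\delta^\alpha:=\delta_0^{\alpha_0}\cdots\delta_3^{\alpha_3}$,
$|\alpha|:=\alpha_0+\dots+\alpha_3$ and $\alpha!:=\alpha_0!\cdots\alpha_3!$.

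It follows from~\eqref{eq:P} that $-3y=\rP^3-3t\rP^2+3t^2\rP^1-t^3\rP^0$.
This gives the key identity
\begin{gather}\label{eq:Key}
[\rQ,y]=(\delta_0+t\delta_1+t^2\delta_2+t^3\delta_3)\rQ\qquad\mbox{for all}\quad\rQ\in\mathcal A.
\end{gather}

\begin{lemma}\label{lem:Nilpotency}
If $\rQ\in\Upsilon$ is of order at most~$n$, then $\delta^\alpha\rQ=0$ whenever $|\alpha|>4n$.
\end{lemma}

\begin{proof}
For a real parameter~$s$, set $\delta(s):=\delta_0+s\delta_1+s^2\delta_2+s^3\delta_3$ and expand
\[
\delta(s)^{n+1}\rQ=\sum_{m=0}^{3n+3}s^m\rR_m,\qquad \rR_m\in\Upsilon.
\]
Since multiplication by~$t$ commutes with each~$\delta_j$, the same expansion holds with~$t$ in place of~$s$.
By~\eqref{eq:Key} and~\eqref{eq:Lowering}, the map~$\delta(t)$ lowers the order, and thus $\sum_mt^m\rR_m=0$.
If $\rR_m$ were the last nonzero coefficient, applying $(\ad\rF)^m$ to this equality would give $m!\,\rR_m=0$.
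Hence all~$\rR_m$ vanish, i.e., $\delta(s)^{n+1}\rQ=0$ for every $s\in\mathbb R$.

The Vandermonde matrix is invertible, so each~$\delta_j$ is a linear combination
of the four commuting maps $\delta(0)$, $\delta(1)$, $\delta(2)$ and~$\delta(3)$.
A monomial of degree greater than~$4n$ in these maps contains one of them at least $n+1$ times,
and thus it annihilates~$\rQ$.
\end{proof}

\begin{lemma}\label{lem:Basis}
The monomials~$\mathbf P^\alpha$, $\alpha\in\mathbb N_0^4$, form a basis of~$\Upsilon$ over~$\mathbb R$.
\end{lemma}

\begin{proof}
First, suppose that $\rR\in\Upsilon$ is annihilated by all~$\delta_j$.
Then it commutes with~$t$ and with all~$\rP^j$.
Reading the formulas~\eqref{eq:P} in turn, we see that it commutes with $\rD_y$, $\rD_x$, $x$ and~$y$,
and hence with $\rD_t=\rF-x\rD_y+\rD_x^2$ as well.
By~\eqref{eq:Lowering}, $\rR$ is the multiplication by a function.
All first derivatives of this function vanish, and so $\rR$ is a constant.

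We now prove by induction on~$N$ that if $\rQ\in\Upsilon$ and $\delta^\alpha\rQ=0$ for all~$\alpha$ with $|\alpha|=N$,
then $\rQ$ is a linear combination of the~$\mathbf P^\beta$ with $|\beta|<N$.
For $N=0$, the hypothesis says that $\rQ=0$.
Let the hypothesis hold for $N+1$.
By the previous paragraph, $c_\beta:=\delta^\beta\rQ$ is a constant for each~$\beta$ with $|\beta|=N$.
For $|\alpha|\geqslant|\beta|$, we have
\begin{gather}\label{eq:Duality}
\delta^\alpha\mathbf P^\beta=\alpha!\quad\mbox{if}\quad\alpha=\beta,\qquad
\delta^\alpha\mathbf P^\beta=0\quad\mbox{otherwise}.
\end{gather}
Therefore, the element $\rQ-\sum_{|\beta|=N}c_\beta\mathbf P^\beta/\beta!$ of~$\Upsilon$
is annihilated by all~$\delta^\alpha$ with $|\alpha|=N$, which completes the induction step.
In view of Lemma~\ref{lem:Nilpotency}, the monomials span~$\Upsilon$.

They are also linearly independent.
Indeed, if $\mathbf P^\alpha$ has maximal degree among the monomials occurring in a nontrivial linear combination,
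then by~\eqref{eq:Duality} the map~$\delta^\alpha$ takes this combination to a nonzero constant.
\end{proof}

\section{Generalized symmetries}\label{sec:GenSyms}

The next lemma is independent of Lemmas~\ref{lem:Nilpotency} and~\ref{lem:Basis}.

\begin{lemma}\label{lem:Affine}
Every differential function~$\eta$ with $\rF\eta=0$ is of the form $\eta=\rQ u+h$,
where $\rQ\in\mathcal A$ and $h\in C^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Set $\p_{kl}:=0$ if $k<0$ or $l<0$.
The formulas~\eqref{eq:TotalDers} give
\begin{gather*}
[\p_{kl},\rD_x]=\p_{k-1,l},\qquad
[\p_{kl},\rD_x^2]=2\rD_x\p_{k-1,l}+\p_{k-2,l},\qquad
[\p_{kl},\rD_y]=\p_{k,l-1},\\
[\p_{kl},\rD_t]=\p_{k-2,l}-x\p_{k,l-1}-(k+1)\p_{k+1,l-1}.
\end{gather*}
For a pair $\kappa=(\kappa_1,\kappa_2)$, put $|\kappa|:=\kappa_1+\kappa_2$ and $\kappa^*:=(\kappa_1+1,\kappa_2-1)$,
so that $|\kappa^*|=|\kappa|$.
With $e:=(1,0)$, the above relations combine to
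\begin{gather}\label{eq:FirstDer}
\p_\kappa\rF=\rF\p_\kappa-(\kappa_1+1)\p_{\kappa^*}-2\rD_x\p_{\kappa-e},\qquad \kappa\in\mathbb N_0^2.
\end{gather}
Denote $\eta_{\kappa,\lambda}:=\p_\kappa\p_\lambda\eta$.
We apply $\p_\kappa\p_\lambda$ with $\kappa,\lambda\in\mathbb N_0^2$ to the equality $\rF\eta=0$.
Using~\eqref{eq:FirstDer} twice and the relation $[\p_\kappa,\rD_x]=\p_{\kappa-e}$ once, we obtain
\begin{gather}\label{eq:SecondDer}
2\eta_{\kappa-e,\lambda-e}
=\rF\eta_{\kappa,\lambda}
-(\kappa_1+1)\eta_{\kappa^*,\lambda}-(\lambda_1+1)\eta_{\kappa,\lambda^*}
-2\rD_x(\eta_{\kappa-e,\lambda}+\eta_{\kappa,\lambda-e}).
\end{gather}
Suppose that some $\eta_{\mu,\nu}$ is not identically zero.
Since $\eta$ depends on finitely many jet variables, we can choose it with $|\mu|+|\nu|$ maximal.
Take $\kappa=\mu+e$ and $\lambda=\nu+e$ in~\eqref{eq:SecondDer}.
By maximality, every second derivative on the right-hand side vanishes identically.
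Hence $\eta_{\mu,\nu}=0$, a contradiction.
Thus, $\eta$ is affine in the variables~$u_{kl}$.
\end{proof}

\begin{theorem}[\cite{popo2024b}]\label{thm:Main}
The generalized-symmetry algebra of the equation~\eqref{eq:FP} is the semidirect sum
$\Sigma=\Lambda_{\mathfrak r}\ltimes\Sigma^{-\infty}$ of the subalgebra
\[
\Lambda_{\mathfrak r}:=\big\langle\big((\rP^3)^{i_3}(\rP^2)^{i_2}(\rP^1)^{i_1}(\rP^0)^{i_0}u\big)\p_u
\mid i_0,i_1,i_2,i_3\in\mathbb N_0\big\rangle
\]
and the abelian ideal $\Sigma^{-\infty}:=\{h(t,x,y)\p_u\mid h_t+xh_y=h_{xx}\}$.
The listed vector fields form a basis of~$\Lambda_{\mathfrak r}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Affine}, it suffices to consider characteristics $\eta=\rQ u+h$.
Since $\rF u=0$, we have $\rF\eta=[\rF,\rQ]u+\rF h$, where $[\rF,\rQ]\in\mathcal A$ and $\rF h\in C^\infty(\Omega)$.
Hence $\rF\eta=0$ if and only if $\rQ\in\Upsilon$ and $h$ solves~\eqref{eq:FP}.
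Lemma~\ref{lem:Basis} now gives the basis of~$\Lambda_{\mathfrak r}$
and the vector-space decomposition $\Sigma=\Lambda_{\mathfrak r}\oplus\Sigma^{-\infty}$.
Finally, the Lie bracket of evolutionary vector fields with affine characteristics is
\begin{gather}\label{eq:Bracket}
\big[(\rQ u+h)\p_u,(\rR u+g)\p_u\big]=\big([\rR,\rQ]u+\rR h-\rQ g\big)\p_u,
\end{gather}
and thus $\Lambda_{\mathfrak r}$ is a subalgebra and $\Sigma^{-\infty}$ is an abelian ideal of~$\Sigma$.
\end{proof}

The $d$th Weyl algebra ${\rm W}(d,\mathbb R)$ is the unital associative algebra with generators $p_i$, $q_i$, $i=1,\dots,d$,
subject to the relations that $[p_i,q_i]=1$ and that all other pairs of generators commute.
The commutator makes it a Lie algebra, denoted by ${\rm W}(d,\mathbb R)^{(-)}$.

\begin{corollary}[\cite{popo2024b}]\label{cor:Weyl}
$\Upsilon\simeq{\rm W}(2,\mathbb R)$ and $\Lambda_{\mathfrak r}\simeq{\rm W}(2,\mathbb R)^{(-)}$.
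\end{corollary}

\begin{proof}
The assignment $(p_1,q_2,p_2,q_1)\mapsto(\frac13\rP^3,\rP^2,\rP^1,\rP^0)$ respects the defining relations.
The resulting homomorphism takes the ordered monomials, which span ${\rm W}(2,\mathbb R)$,
to a basis of~$\Upsilon$, and so it is bijective.
By~\eqref{eq:Bracket}, the bijection $\rQ\mapsto-(\rQ u)\p_u$ from~$\Upsilon$ to~$\Lambda_{\mathfrak r}$
takes commutators to Lie brackets.
\end{proof}

\begin{remark}
The degree of a symmetry operator as a polynomial in $\rP^0,\dots,\rP^3$ may exceed its order.
This was discovered in~\cite{popo2024b}, and it is what makes the count of symmetries of a given order difficult there.
The above proof does not use this count.
It shows along the way that order at most~$n$ implies degree at most~$4n$,
so the finite dimensionality of the spaces of linear symmetries of bounded order comes out as a by-product.
\end{remark}

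\section{Multidimensional Kolmogorov equations}\label{sec:Multi}

For $d\in\mathbb N$, consider the equation
\[
\mathcal F_d\colon\quad u_t+\sum_{i=1}^{d-1}x_iu_{x_{i+1}}=u_{x_1x_1}
\]
on a connected open subset of~$\mathbb R^{1+d}$.
The jet variables are now $u_\kappa$, $\kappa\in\mathbb N_0^d$.
We write $\rD_i$ for the total derivative with respect to~$x_i$,
set $\rF:=\rD_t+\sum_{i<d}x_i\rD_{i+1}-\rD_1^2$,
and define $\mathcal A$ and~$\Upsilon$ as before.
We have
\[
[\rF,x_1]=-2\rD_1,\quad [\rF,\rD_d]=0,\quad\mbox{and}\quad
[\rF,x_{i+1}]=x_i,\quad [\rF,\rD_i]=-\rD_{i+1}\quad\mbox{for}\quad i<d.
\]
Hence the operators $\rE_j:=(\ad\rF)^jx_d$ are
$\rE_{d-i}=x_i$ and $\rE_{d-1+i}=2(-1)^i\rD_i$ for $i=1,\dots,d$, and $\rE_j=0$ for $j\geqslant2d$.
Following the usual construction of linear integrals of motion for quadratic Hamiltonians
(cf.~\cite{malk1973a}), we put
\begin{gather}\label{eq:S}
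\rS_j:=\sum_{k\geqslant0}\frac{(-t)^k}{k!}\rE_{j+k},\qquad j=0,\dots,2d-1.
\end{gather}
For $d=2$, these operators are $-\frac13\rP^3$, $\rP^2$, $-2\rP^1$ and $2\rP^0$.

\begin{theorem}\label{thm:Multi}
The generalized-symmetry algebra of the equation~$\mathcal F_d$ is $\Lambda_d\ltimes\Sigma_d^{-\infty}$.
Here $\Sigma_d^{-\infty}$ consists of the vector fields~$h\p_u$ with $h$ a solution of~$\mathcal F_d$,
and $\Lambda_d$ has the basis
$\big(\rS_0^{\alpha_0}\cdots\rS_{2d-1}^{\alpha_{2d-1}}u\big)\p_u$, $\alpha\in\mathbb N_0^{2d}$.
Moreover, $\Lambda_d\simeq{\rm W}(d,\mathbb R)^{(-)}$.
\end{theorem}

\begin{proof}
We check the facts on which Lemmas~\ref{lem:Nilpotency}--\ref{lem:Affine} rest.
The sum for $[\rF,\rS_j]$ telescopes to zero, so $\rS_j\in\Upsilon$.
The commutator $[\rS_i,\rS_j]$ is a real polynomial in~$t$ that commutes with~$\rF$.
Hence it equals its constant term $[\rE_i,\rE_j]$, which is nonzero exactly when $i=j':=2d-1-j$.
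The derivations $\delta_j:=[\rS_{j'},\rS_j]^{-1}\ad\rS_{j'}$ thus commute, preserve~$\Upsilon$
and act as partial derivatives on the ordered monomials in the~$\rS_j$.

By~\eqref{eq:S} and the binomial formula, $\rE_j=\sum_{k=0}^{j'}t^k\rS_{j+k}/k!$.
The case $j=0$ gives the counterpart of~\eqref{eq:Key},
\[
[\rQ,x_d]=\sum_{k=0}^{2d-1}a_kt^k\delta_{k'}\rQ,\qquad a_k:=\frac{[\rS_{k'},\rS_k]}{k!}\in\mathbb R\setminus\{0\}.
\]
The proof of Lemma~\ref{lem:Nilpotency} therefore applies,
with $2d$ values of~$s$ and with $2dn$ in place of~$4n$.
The expression for~$\rE_j$ also shows that an element of~$\mathcal A$ commuting with all~$\rS_j$
commutes with all~$x_i$ and~$\rD_i$, and so the proof of Lemma~\ref{lem:Basis} applies as well.

Let $e_1,\dots,e_d$ be the unit multiindices.
From $\rD_tu_\kappa=u_{\kappa+2e_1}-\sum_{i<d}(x_iu_{\kappa+e_{i+1}}+\kappa_iu_{\kappa-e_i+e_{i+1}})$
we obtain the counterpart of~\eqref{eq:FirstDer},
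\[
\p_\kappa\rF=\rF\p_\kappa-\sum_{i<d}(\kappa_i+1)\p_{\kappa+e_i-e_{i+1}}-2\rD_1\p_{\kappa-e_1}.
\]
Thus, \eqref{eq:SecondDer} holds with $e=e_1$, with $\rD_1$ in place of~$\rD_x$
and with each starred term replaced by the corresponding sum over~$i$.
Since $|\kappa+e_i-e_{i+1}|=|\kappa|$, the maximality argument of Lemma~\ref{lem:Affine} is unchanged.
The assertions now follow as in the proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Weyl}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Multi} confirms the decomposition and the isomorphism
conjectured in items~5 and~6 of the list of properties of~$\mathcal F_d$ in~\cite[Section~6]{popo2024b}.
There the generating Lie-symmetry operators are specified through the radical of the essential Lie invariance algebra,
whose structure is a separate conjecture, item~1 of that list.
We give the generators explicitly by~\eqref{eq:S} and do not address item~1.
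\end{remark}

\section{Conclusion}\label{sec:Conclusion}

The two parts of the proof use different features of the equation~\eqref{eq:FP}.
Nonlinear symmetries are absent because of the cross term in the Leibniz rule for~$\rD_x^2$,
which produces the left-hand side of~\eqref{eq:SecondDer}.
The drift term $xu_y$ does not affect that argument.
It is essential for the linear symmetries, however,
since it makes successive commutators with~$\rF$ lead from~$y$ through~$x$ and~$\rD_x$ to~$\rD_y$.
As a result, the finiteness of the order of a symmetry operator with respect to~$\rD_y$
controls its dependence on all four of these elements.
Without the drift the chain breaks, and every function of~$y$ becomes a symmetry operator.

Lemmas~\ref{lem:Nilpotency} and~\ref{lem:Basis} rely on the space variables and the corresponding total derivatives
being combinations of Lie-symmetry operators with coefficients depending on~$t$.
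Equations with fewer Lie symmetries, such as the equation $u_t+xu_y=x^2u_{xx}$ studied in~\cite{kova2024a},
would require a further idea.

\begin{thebibliography}{99}\footnotesize\itemsep=0ex

\bibitem{bavu2007a}
Bavula V.V.,
The inversion formula for automorphisms of the Weyl algebras and polynomial algebras,
{\it J.~Pure Appl. Algebra} {\bf 210} (2007), 147--159, arXiv:math/0512215.

\bibitem{kapl1957A}
Kaplansky I.,
{\it An introduction to differential algebra}, Hermann, Paris, 1957.

\bibitem{kolm1934a}
Kolmogoroff A.,
Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung),
{\it Ann. of Math.~(2)} {\bf 35} (1934), 116--117.

\bibitem{kova2023a}
Koval S.D., Bihlo A. and Popovych R.O.,
Extended symmetry analysis of remarkable (1+2)-dimensional Fokker--Planck equation,
{\it European J. Appl. Math.} {\bf 34} (2023), 1067--1098, arXiv:2205.13526.

\bibitem{kova2024c}
Koval S.D., Dos Santos Cardoso-Bihlo E. and Popovych R.O.,
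Surprising symmetry properties and exact solutions of Kolmogorov backward equations with power diffusivity,
arXiv:2407.10356.

\bibitem{kova2023b}
Koval S.D. and Popovych R.O.,
Point and generalized symmetries of the heat equation revisited,
{\it J.~Math. Anal. Appl.} {\bf 527} (2023), 127430, arXiv:2208.11073.

\bibitem{kova2024a}
Koval S.D. and Popovych R.O.,
Extended symmetry analysis of (1+2)-dimensional fine Kolmogorov backward equation,
arXiv:2402.08822.

\bibitem{malk1973a}
Malkin I.A., Man'ko V.I. and Trifonov D.A.,
Linear adiabatic invariants and coherent states,
{\it J.~Math. Phys.} {\bf 14} (1973), 576--582.

\bibitem{olve1993A}
Olver P.J.,
{\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{opan2020e}
Opanasenko S. and Popovych R.O.,
Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation,
{\it J.~Math. Phys.} {\bf 61} (2020), 101515.

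\bibitem{popo2024b}
Popovych D.R., Koval S.D. and Popovych R.O.,
Generalized symmetries of remarkable (1+2)-dimensional Fokker--Planck equation,
arXiv:2409.10348.

\bibitem{sand1998a}
Sanders J.A. and Wang J.P.,
On the integrability of homogeneous scalar evolution equations,
{\it J.~Differential Equations} {\bf 147} (1998), 410--434.

\bibitem{shap1992a}
Shapovalov A.V. and Shirokov I.V.,
Symmetry algebras of linear differential equations,
{\it Theoret. and Math. Phys.} {\bf 92} (1992), 697--703.

\end{thebibliography}

\end{document}
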